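# Three solutions suffice: a short proof of uniqueness for a quadratic nonlinearity on conformally transversally anisotropic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feizmohammadi, Liimatainen and Lin proved that the Dirichlet-to-Neumann map of $(-\Delta_g+V)u+qu^2=0$ determines $q$ on a conformally transversally anisotropic manifold, under a hypothesis on the transversal geodesics. Their proof uses fourth-order linearization and the interaction of five Gaussian beams. We give a short proof that uses second-order linearization, one leading-order Gaussian beam, and unique continuation. It shows that products of three solutions of the linear equation form a complete set. It also removes the hypothesis on geodesics.

## 1. Introduction

Let $(M,g)$ be a smooth compact Riemannian manifold with smooth boundary, of dimension $n\ge3$. We assume that it is *conformally transversally anisotropic* (CTA):
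$$
M\subset\mathbb R\times M_0,\qquad g=c\,(dx_1^2+g_0).
$$
Here $c>0$ is smooth, and $(M_0,g_0)$ is a compact $(n-1)$-dimensional manifold, each component of which has nonempty smooth boundary. Let $V\in C^\infty(M)$ be real, and assume throughout that $0$ is not a Dirichlet eigenvalue of
$$
P=-\Delta_g+V .
$$

Fix $\alpha\in(0,1)$. For real $q\in C^\infty(M)$ and small real $\varphi\in C^{2,\alpha}(\partial M)$, the problem
$$
Pu+qu^2=0\ \text{ in }M,\qquad u|_{\partial M}=\varphi
$$
has a unique small solution, and $\|u\|_{C^{2,\alpha}(M)}\le C\|\varphi\|_{C^{2,\alpha}(\partial M)}$ [LLLS, Proposition 2.1]. The Dirichlet-to-Neumann map is $\Lambda_q\varphi=\partial_\nu u|_{\partial M}$.

**Theorem 1.** *If $\Lambda_{q_1}\varphi=\Lambda_{q_2}\varphi$ for all sufficiently small $\varphi$, then $q_1=q_2$ in $M$.*

We deduce this from a statement about the space $\mathcal S=\{v\in C^\infty(M;\mathbb C):Pv=0\}$.

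**Theorem 2.** *If $f\in C^\infty(M)$ and $\int_M f\,v_1v_2v_3\,dV_g=0$ for all $v_1,v_2,v_3\in\mathcal S$, then $f=0$.*

### Previous results

Theorem 1 is the main theorem of Feizmohammadi, Liimatainen and Lin [FLL, Theorem 1.1], who assume in addition:

> **(H1)** Every point of $M_0$ lies on a non-tangential geodesic without self-intersections.

A geodesic is non-tangential if it joins two boundary points through the interior and is transversal to $\partial M_0$ at both ends.

Completeness of products of *four* solutions, which handles the nonlinearities $qu^m$ with $m\ge3$, goes back to Feizmohammadi–Oksanen [FO], Lassas–Liimatainen–Lin–Salo [LLLS] and Krupchyk–Uhlmann [KU]. Liimatainen and Salo [LS] simplified its proof using the Stone–Weierstrass theorem. Three solutions were used in [FO, Theorem 2] to treat $m=2$, but only for $n=3,4$ and with geodesics free of conjugate points.

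The proof in [FLL] avoids the three-solution problem by differentiating $\Lambda_q$ four times. It requires five Gaussian beams expanded to high order, WKB solutions of the second and third linearized equations, and boundary determination. It also needs a Carleman estimate with boundary terms, stationary phase, and a computation showing that an interaction coefficient is nonzero.

There is now a second route to Theorem 1. A preprint of Chen, Jiang, Liu and Tao [CJLT] gives uniqueness of a smooth potential in the *linear* Calderón problem on an arbitrary known manifold; see also the announced solution of the problem for metrics [OAI]. Theorem 1 follows from that result, even without the CTA assumption, by linearizing at a nonzero solution. This route rests on a much harder argument, involving the continuation of mixed Green kernels and uniform estimates on shrinking spheres. For analytic backgrounds, completeness of products of two solutions is proved by Busch, Liimatainen and Uhlmann [BLU]. We use none of these uniqueness or completeness results.

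### What is new

Sections 2–4 give a complete proof of the theorem of [FLL] that uses none of the machinery just listed. To our knowledge, Theorem 2 is new for general smooth CTA manifolds. It shows that the quadratic term of $\Lambda_q$ at zero already determines $q$. Section 5, which is not needed for the theorem of [FLL], removes (H1).

The idea is to take only two of the three solutions to be beams. Their product concentrates on a surface $\Sigma=I\times\gamma$, where $I$ is an interval and $\gamma$ is a geodesic. The third solution stays arbitrary. Orthogonality to all third solutions gives an integrable function $w$, vanishing outside $M$, such that $Pw$ is $f$ times a positive measure on $\Sigma$. By unique continuation, $w=0$ off $\Sigma$. Since $\Sigma$ has zero volume, $w=0$, and so $f=0$ on $\Sigma$.

The two beam solutions are those of Dos Santos Ferreira, Kurylev, Lassas and Salo [DKLS], which rely on the Carleman estimate of [DKSU]. We reprove the weak versions that we need. Working on a single surface $\Sigma$ appears in [FO, LS]. The combination of duality and unique continuation is the Lax–Malgrange proof of Runge approximation [La, Ma], and its use on a null set is modelled on the Hartogs–Rosenthal theorem [HR]. The new step is to apply it to the surface on which the beams concentrate.

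### Classical facts used

Besides the small-data solvability that defines $\Lambda_q$, we quote only the following facts about elliptic equations.

**(E)** The Dirichlet problem for $P$ on $M$ with smooth data has a unique smooth solution. Moreover,
$$
\|z\|_{L^\infty(M)}\le C\|Pz\|_{L^n(M)}\qquad\text{if }z\in C^2(M),\ z|_{\partial M}=0 .
$$
The inequality is the $W^{2,n}$ estimate followed by Sobolev embedding [GT, Chapters 6–9].

**(U)** On a connected smooth Riemannian manifold without boundary, a distributional solution of $(-\Delta+V)w=0$ with $V$ smooth is smooth. If it vanishes on a nonempty open set, it vanishes identically [Ar].

## 2. Theorem 2 implies Theorem 1

Let $v,h\in\mathcal S$ be real. Let $u_j$ be the small solution for $q_j$ with boundary value $\varepsilon v|_{\partial M}$. Then $u_j=O(\varepsilon)$ uniformly, so
$$
P(u_j-\varepsilon v)=-q_ju_j^2=O(\varepsilon^2).
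$$
By (E), $u_j=\varepsilon v+O(\varepsilon^2)$ uniformly.

The function $u_2-u_1$ has zero Dirichlet and Neumann data. Green's formula therefore gives
$$
0=\int_M h\,P(u_2-u_1)=\int_M(q_1u_1^2-q_2u_2^2)\,h
=\varepsilon^2\int_M(q_1-q_2)v^2h+O(\varepsilon^3).
$$
Hence $\int_M(q_1-q_2)v^2h=0$. Polarizing in $v$ gives $\int_M(q_1-q_2)v_1v_2v_3=0$ for real $v_j\in\mathcal S$. Since $V$ is real, $\mathcal S$ is spanned by its real elements, so the identity holds for all $v_j\in\mathcal S$. Theorem 2 gives $q_1=q_2$. ∎

## 3. Proof of Theorem 2 under (H1)

### Setup

We may assume $c=1$. Indeed, put $\hat g=dx_1^2+g_0$ and $\omega=c^{(n-2)/4}$. Then
$$
c^{(n+2)/4}Pv=(-\Delta_{\hat g}+\hat V)(\omega v),\qquad \hat V=cV+\omega^{-1}\Delta_{\hat g}\omega .
$$
So all hypotheses, including the eigenvalue condition, hold for $\hat g$, $\hat V$ and $\hat f=c^{n/2}\omega^{-3}f$.

Extend $g_0$ to a smooth metric on the double $X$ of $M_0$. Extend $V$ to a real function in $C_c^\infty(\mathbb R\times X)$. Fix a bounded open interval $I$ with $M\subset I\times M_0$.

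Call a unit-speed geodesic $\gamma:[0,L]\to X$ a *crossing arc* if both of its endpoints lie outside $M_0$. We also write $\gamma$ for its image. Slightly prolonging the geodesics in (H1) shows that every point of $M_0$ lies on an injective crossing arc.

Given a crossing arc, choose an open set $U\supset M_0$ in $X$ whose closure misses the two endpoints. Put
$$
\Omega=I\times U,\qquad \Sigma=I\times(\gamma\cap U).
$$
The following standard construction is proved in Section 4.

**Proposition 3.** *Let $\gamma$ be an injective crossing arc. For large $\tau$ there are smooth solutions $v_\tau^\pm$ of $Pv=0$ in $\Omega$ whose product $F_\tau=v_\tau^+v_\tau^-$ has the following properties as $\tau\to\infty$.*

**(a)** *$F_\tau$ is bounded in $L^1(\Omega)$.*

**(b)** *$F_\tau\to0$ in $L^1_{\rm loc}(\Omega\setminus\Sigma)$.*

**(c)** *There is a continuous $\rho>0$ on $[0,L]$ such that, for all $\phi\in C_c(\Omega)$,*
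$$
\int_\Omega\phi F_\tau\longrightarrow\int_I\int_0^L\phi(x_1,\gamma(t))\,\rho(t)\,dt\,dx_1 .
$$

### The main argument

Let $f$ be as in Theorem 2, and fix an injective crossing arc $\gamma$. We show that $f=0$ on $\Sigma\cap M^{\rm int}$.

**Step 1: zero Cauchy data.** Let $w_\tau\in C^\infty(M)$ solve
$$
Pw_\tau=fF_\tau,\qquad w_\tau|_{\partial M}=0 .
$$
For every $h\in\mathcal S$, the hypothesis and Green's formula give
$$
0=\int_M f\,v_\tau^+v_\tau^-h=-\int_{\partial M}h\,\partial_\nu w_\tau .
$$
The boundary value of $h$ is arbitrary, so $\partial_\nu w_\tau=0$. Green's formula now gives
$$
\int_M w_\tau\,Pz=\int_M fF_\tau\,z\qquad\text{for all }z\in C^\infty(M).\tag{1}
$$

**Step 2: a weak limit.** Given $\phi\in C^\infty(M)$, use in (1) the solution of $Pz=\phi$, $z|_{\partial M}=0$. By (a) and (E),
$$
\Big|\int_M w_\tau\phi\Big|\le C\|z\|_{L^\infty(M)}\le C'\|\phi\|_{L^n(M)},
$$
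with constants independent of $\tau$. Thus $w_\tau$ is bounded in the reflexive space $L^{n/(n-1)}(M)$. Along some sequence $\tau\to\infty$ it converges weakly to a function $w$. Extend $w$ by zero to $\Omega$. Along this sequence, (1) yields
$$
\int_\Omega w\,Pz=\lim\int_M fF_\tau\,z\qquad\text{for all }z\in C_c^\infty(\Omega).\tag{2}
$$

**Step 3: the limit is zero.** By (2) and (b), $Pw=0$ in the open set $\Omega\setminus\Sigma=I\times(U\setminus\gamma)$. Each component of this set has the form $I\times U'$. Since $M$ is compact, $w$ vanishes when $x_1$ is near an endpoint of $I$. So $w$ vanishes on a nonempty open subset of every component, and (U) gives $w=0$ in $\Omega\setminus\Sigma$.

The set $\Sigma$ is two-dimensional and $n\ge3$, so it has measure zero. Hence $w=0$ almost everywhere in $\Omega$.

**Step 4: conclusion.** Take $z=\eta\bar f$ in (2), where $0\le\eta\in C_c^\infty(M^{\rm int})$. By Step 3 and (c),
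$$
0=\int_I\int_0^L(\eta|f|^2)(x_1,\gamma(t))\,\rho(t)\,dt\,dx_1 .
$$
Since $\eta$ is arbitrary and $\rho>0$, we get $f=0$ on $\Sigma\cap M^{\rm int}$. Under (H1) these sets cover $M^{\rm int}$, so $f=0$. ∎

## 4. Proof of Proposition 3

### A leading-order Gaussian beam

Put $d=n-2$. Let $E_1,\dots,E_d$ be a parallel orthonormal frame normal to $\gamma$. For small $r>0$, the map
$$
\Phi(t,y)=\exp_{\gamma(t)}\Big(\sum_j y_jE_j(t)\Big),\qquad 0\le t\le L,\quad |y|\le r,
$$
defines Fermi coordinates on a tube whose two end discs miss $\overline U$. In these coordinates the metric is Euclidean to first order along $\gamma$. Thus
$$
g_0^{jk}=\delta^{jk}+O(|y|^2),\qquad g_0^{tt}=1+y\cdot K(t)y+O(|y|^3),
$$
where $K(t)$ is a real symmetric matrix.

Solve the linear matrix equation
$$
\ddot Y+KY=0,\qquad Y(0)=\mathrm{Id},\quad \dot Y(0)=i\,\mathrm{Id}.
$$
The two Wronskians are constant:
$$
Y^T\dot Y-\dot Y^TY=0,\qquad Y^*\dot Y-\dot Y^*Y=2i\,\mathrm{Id}.
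$$
By the second identity, $Y\xi=0$ implies $|\xi|^2=0$, so $Y$ is invertible. The equation and the two identities show that $H=\dot YY^{-1}$ satisfies
$$
\dot H+H^2+K=0,\qquad H^T=H,\qquad \operatorname{Im}H=(YY^*)^{-1}>0 .
$$

Choose $\chi\in C_c^\infty(\{|y|<r\})$ equal to $1$ near $0$, and set
$$
\psi=t+\tfrac12\,y\cdot H(t)y,\qquad
a=\chi(y)\exp\Big(-\tfrac12\int_0^t\operatorname{tr}H\Big),\qquad
b_\tau=\tau^{d/4}e^{i\tau\psi}a .
$$
Extended by zero outside the tube, $b_\tau$ is smooth on $U$. Write $\langle\cdot,\cdot\rangle$ for the complex bilinear extension of $g_0$. Then
$$
(\Delta_{g_0}+\tau^2)b_\tau=\tau^{d/4}e^{i\tau\psi}
\Big[\tau^2\big(1-\langle d\psi,d\psi\rangle\big)a
+i\tau\big(2\langle d\psi,da\rangle+a\Delta_{g_0}\psi\big)+\Delta_{g_0}a\Big].
$$
By the choice of $H$ and $a$,
$$
\begin{aligned}
\langle d\psi,d\psi\rangle-1&=y\cdot(\dot H+H^2+K)y+O(|y|^3)=O(|y|^3),\\
2\langle d\psi,da\rangle+a\Delta_{g_0}\psi&=2\partial_ta+a\operatorname{tr}H+O(|y|)=O(|y|).
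\end{aligned}
$$
So the bracket is $O(\tau^2|y|^3+\tau|y|+1)$. Also $|e^{i\tau\psi}|\le e^{-\kappa\tau|y|^2}$ for some $\kappa>0$. The substitution $y=\tau^{-1/2}y'$ gives
$$
\|b_\tau\|_{L^2(U)}=O(1),\qquad \|(\Delta_{g_0}+\tau^2)b_\tau\|_{L^2(U)}=O(\tau^{1/2}).\tag{3}
$$
The Gaussian bound also gives
$$
b_\tau\to0\quad\text{locally uniformly in }U\setminus\gamma .\tag{4}
$$
Finally, the same substitution and dominated convergence give, for $\phi\in C_c(U)$,
$$
\int_U\phi\,|b_\tau|^2\to\int_0^L\phi(\gamma(t))\rho(t)\,dt,\qquad
\rho(t)=|a(t,0)|^2\int_{\mathbb R^d}e^{-y\cdot\operatorname{Im}H(t)y}\,dy>0 .\tag{5}
$$

### Correction to exact solutions

For real $s$, put
$$
P_s=e^{-sx_1}Pe^{sx_1}=(-\Delta_g-s^2)-2s\,\partial_{x_1}+V .
$$
Norms below are those of $L^2(\Omega)$. Let $z\in C_c^\infty(\Omega)$. The symmetric operator $-\Delta_g-s^2$ commutes with the skew-symmetric operator $\partial_{x_1}$, so
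$$
\operatorname{Re}\big((-\Delta_g-s^2)z,\ \partial_{x_1}z\big)=0 .
$$
Together with the Poincaré inequality in $x_1$, this gives
$$
\|(P_s-V)z\|\ge2|s|\,\|\partial_{x_1}z\|\ge 2|s|\,|I|^{-1}\|z\| .
$$
Since $V$ is bounded, $\|z\|\le C|s|^{-1}\|P_sz\|$ for large $|s|$.

Now let $Q\in L^2(\Omega)$. The functional $P_{-s}z\mapsto\int_\Omega Qz$ is well defined and has norm at most $C|s|^{-1}\|Q\|$. The transpose of $P_{-s}$ is $P_s$. The Hahn–Banach and Riesz theorems therefore give $R\in L^2(\Omega)$ with
$$
P_sR=Q,\qquad \|R\|\le C|s|^{-1}\|Q\| .\tag{6}
$$

Put $b_\tau^+=b_\tau$ and $b_\tau^-=\overline{b_\tau}$. These functions do not depend on $x_1$, so (3) gives
$$
\|P_{\pm\tau}b_\tau^\pm\|=\|(-\Delta_{g_0}-\tau^2+V)b_\tau^\pm\|=O(\tau^{1/2}).
$$
By (6) there are $R_\tau^\pm$ with $P_{\pm\tau}(b_\tau^\pm+R_\tau^\pm)=0$ and $\|R_\tau^\pm\|=O(\tau^{-1/2})$. The functions
$$
v_\tau^\pm=e^{\pm\tau x_1}(b_\tau^\pm+R_\tau^\pm)
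$$
solve $Pv=0$ in $\Omega$, and they are smooth by (U). By the Cauchy–Schwarz inequality,
$$
\big\|v_\tau^+v_\tau^--|b_\tau|^2\big\|_{L^1(\Omega)}=O(\tau^{-1/2}).
$$
Properties (a), (b) and (c) now follow from (3), (4) and (5) by integrating in $x_1$. ∎

This completes the proof of [FLL, Theorem 1.1].

## 5. Removing (H1)

**Lemma 4.** *Every nonempty open set $O\subset M_0^{\rm int}$ meets a crossing arc that has only finitely many self-intersections.*

This is a variant of Salo's observation that almost every point of $M_0$ lies on a non-tangential geodesic [Sa].

*Proof.* Every component of $X$ meets $X\setminus M_0$. By the Hopf–Rinow theorem, some unit-speed geodesic starts outside $M_0$ and lies in $O$ at a time $T>0$. Let $A$ be the set of unit vectors based outside $M_0$ whose geodesics lie in $O$ at time $T$. It is open and nonempty.

The geodesic flow of $X$ preserves the finite Liouville measure. By Poincaré recurrence, some vector in $A$ returns to $A$ at a time $L>T$. Its geodesic $\gamma:[0,L]\to X$ is a crossing arc meeting $O$. If this geodesic is periodic with least period $\ell\le L$, replace $L$ by a number slightly smaller than $\ell$. The part of the closed geodesic that is lost lies outside $M_0$, so we still have a crossing arc meeting $O$.

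Suppose $\gamma(s)=\gamma(t)$ with $s\ne t$ in $[0,L]$. Then $\dot\gamma(s)\ne\dot\gamma(t)$, by the choice of $L$. Also $\dot\gamma(s)\ne-\dot\gamma(t)$, since otherwise $\gamma(s+\sigma)=\gamma(t-\sigma)$ for all $\sigma$, and the velocity would vanish at time $(s+t)/2$. So the two velocities are linearly independent, and such pairs $(s,t)$ are isolated. They stay away from the diagonal because $\gamma$ is an immersion. By compactness there are finitely many. ∎

*Proof of Theorem 2 in general.* Given $O$, take $\gamma$ as in Lemma 4. Choose a point $p=\gamma(t_0)\in O$ that $\gamma$ visits only once.

For small $r$, the map $\Phi$ of Section 4 is a local diffeomorphism with boundedly many preimages of each point, and the end discs miss $\overline U$. Construct the beam $\tilde b_\tau(t,y)$ on the tube as before, using the metric $\Phi^*g_0$. Define
$$
b_\tau(x')=\sum_{\Phi(t,y)=x'}\tilde b_\tau(t,y),\qquad x'\in U .
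$$
Since $\Phi$ is a local isometry of bounded multiplicity, $b_\tau$ is smooth on $U$ and satisfies (3) and (4).

Let $N$ be a neighbourhood of $(t_0,0)$ on which $\Phi$ is injective. By compactness, $p$ has a neighbourhood $W\subset U\cap\Phi(N)$ such that $|y|$ is bounded away from zero on $\Phi^{-1}(W)\setminus N$. On $W$, the sum is therefore a single beam plus exponentially small terms. So (5) holds for $\phi\in C_c(W)$.

The correction argument of Section 4 now gives (a) and (b), and gives (c) for test functions supported in $I\times W$. Steps 1–3 of Section 3 use only (a) and (b). Step 4, with $\eta$ supported in $M^{\rm int}\cap(I\times W)$, gives $f(x_1,p)=0$ whenever $(x_1,p)\in M^{\rm int}$. Since $O$ was arbitrary, such points $p$ are dense in $M_0$. By continuity, $f=0$. ∎

By Section 2, Theorem 1 also holds without (H1).
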